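\documentclass[12pt]{article}
\newcommand{\gstar}{G^\ast}
\newcommand{\csastar}{CSA$^\ast$}
\newcommand{\mal}{\mathrm{mal}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{defn}{Definition}
\begin{document}
\title{A short proof that separated HNN-extensions preserve the CSA-property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Free groups, torsion-free hyperbolic groups and limit groups follow a common
pattern of commutation: distinct maximal abelian subgroups intersect
trivially, and each of them is its own normalizer. The groups with this
pattern are the CSA-groups. Myasnikov and Remeslennikov \cite{MR} introduced
them in their work on exponential groups, and they have become a standard
setting for the study of equations and splittings. The groups that arise
there are often built by HNN-extensions and amalgamated products, so one
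needs to know when these constructions preserve the property. The basic
answer is a theorem of Gildenhuys, Kharlampovich and Myasnikov \cite{GKM}.
This note proves it in about a page, with one hypothesis removed and another
weakened.

\begin{defn} A subgroup $H$ of $G$ is {\em malnormal} when
$H\cap x^{-1}Hx\neq 1$, $x\in G$, forces $x\in H$. For any subgroup $H$, we
write $\mal_G(H)$ for the smallest malnormal subgroup of $G$ containing $H$.
\end{defn}

\begin{defn} {\rm\cite{MR}} A {\em CSA-group} is a group in which every
maximal abelian subgroup is malnormal. If it also has no element of order
two, it is a {\em \csastar-group}.
\end{defn}

\begin{defn} {\rm\cite{GKM}} Given subgroups $A,B$ of $G$ and an isomorphism
$\phi:A\rightarrow B$, put
$$ \gstar=\langle\, G,t\mid t^{-1}at=\phi(a),\ a\in A\,\rangle . $$
This HNN-extension is {\em separated} when $A$ meets every $G$-conjugate of
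$B$ trivially, and {\em strictly separated} when $A$ meets every
$G$-conjugate of $\mal_G(B)$ trivially.
\end{defn}

Theorem~1 of \cite{GKM} says that $\gstar$ is \csastar\ whenever $G$ is
\csastar, the extension is strictly separated, $A$ is malnormal in $G$, and
$B$ is normal in $\mal_G(B)$. The original proof divides the maximal abelian
subgroups of $\gstar$ into three types, by computations with reduced words
and the structure theorem for groups acting on trees. It then treats each
type separately, using in addition the conjugacy theorem for HNN-extensions
and the free indecomposability of groups with nontrivial center.

Later arguments on the Bass--Serre tree cover parts of this theorem.
Champetier and Guirardel \cite[Proposition~A.4]{CG} give a CSA criterion for
graphs of torsion-free groups with nontrivial abelian edge groups. The work
closest to ours is that of Al-Raisi and Shahryari \cite[Theorem~B]{AS}, who
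replace abelian groups by more general varieties but require both $A$ and $B$
to be malnormal. They show that a nontrivial element then fixes at most one
edge. Their proof goes on to use reduced words, the ping-pong lemma, and a
decomposition of the normal closure of $G$ into iterated amalgams. Free
constructions of CSA-groups also figure in the model-theoretic papers
\cite{JO}, \cite{OH}.

In section~\ref{HNN} we prove that a separated extension of a \csastar-group
is \csastar\ as soon as $A$ is malnormal (Theorem~\ref{main}). The full
theorem of \cite{GKM} is a special case (Corollary~\ref{original}). A
nontrivial element may now fix many edges, but they all point to the same
vertex (Lemma~\ref{star}). Every nontrivial element therefore determines
either a vertex or an axis. If it commutes with one of its conjugates, the
two determine the same vertex or axis, and the question moves into a
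conjugate of $G$ or into a cyclic group. We need no word computations, no
classification of abelian subgroups, and no earlier result on CSA-groups.

The tools are classical \cite{Serre}, and our contribution is the short route
through them. Lemma~\ref{star} is a form of acylindricity in the sense of
Sela \cite{Sela}. It is a one-sided version of the edge lemma of \cite{AS},
and a counterpart for amalgams is \cite[Lemma~6.3]{AABR}. Making a
centralizer fix the center of a bounded fixed tree is a standard device. So
is the argument that the stabilizer of an axis is cyclic, which appears in
\cite{AS} as well.

In section~\ref{Amal} we apply the same proof to amalgamated products and
finite tree products.

\section{Separated HNN-extensions of \csastar-groups}\label{HNN}

We use two textbook facts. A {\em line} in a tree is a doubly infinite path
without backtracking, regarded as a subtree.

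\begin{itemize}
\item[(T1)] (\cite{Serre}, Chapter~I, sections 5.1 and 5.3.) Let $X$ be the
oriented graph whose vertices are the cosets $yG$ and whose edges are the
cosets $yA$ ($y\in\gstar$), the edge $yA$ having initial vertex $yG$ and
terminal vertex $ytG$. Then $X$ is a tree.
\item[(T2)] (\cite{Serre}, Chapter~I, section 6.4, Proposition~24.) An
automorphism of a tree that fixes no vertex and inverts no edge leaves
exactly one line invariant. It acts on this line, its {\em axis}, by a
nontrivial translation.
\end{itemize}

The group $\gstar$ acts on $X$ by left multiplication. The action preserves
the orientation, so no edge is inverted, and the vertex stabilizers are the
conjugates of $G$. An element that fixes two vertices fixes the path between
them, since that path is unique.

\begin{lemma}\label{star}
Suppose that $\gstar$ is separated and $A$ is malnormal in $G$. If
$1\neq g\in\gstar$, then all the edges fixed by $g$ have the same terminal
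vertex.
\end{lemma}

\underline{Proof}. We claim that if $g$ fixes an edge $e$, then it fixes no
other edge at the initial vertex of $e$. After conjugating $g$, we may assume
that $e$ is the coset $A$, so that $g\in A$ and the initial vertex is $G$.
The other edges at this vertex are
$$ yA\quad (y\in G-A)\qquad\mbox{and}\qquad yt^{-1}A\quad (y\in G), $$
with stabilizers $yAy^{-1}$ and $yBy^{-1}$ respectively. These subgroups meet
$A$ trivially, the first by malnormality and the second by separation. This
proves the claim.

Thus two distinct edges fixed by $g$ can meet only in a vertex that is
terminal for both. The fixed vertices and edges of $g$ form a connected
graph, so all its edges have the same terminal vertex.

\begin{theorem}\label{main}
Let $G$ be a \csastar-group and $\gstar$ a separated HNN-extension of $G$ in
which $A$ is malnormal in $G$. Then $\gstar$ is a \csastar-group.
\end{theorem}

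\underline{Proof}. By (T2), an element of finite order fixes a vertex, and so
lies in a conjugate of $G$. Hence $\gstar$ has no element of order two.

Let $M$ be a maximal abelian subgroup of $\gstar$, let $x\in\gstar$, and
suppose that $M$ contains both $g\neq 1$ and $h=xgx^{-1}$. We have to show
that $x\in M$. It suffices to find a CSA-subgroup $S$ of $\gstar$ containing
$M$ and $x$, because $M$ is then maximal abelian, hence malnormal, in $S$.

\underline{Case 1}: $g$ fixes a vertex.\\
Let $c(g)$ be the common terminal vertex of the edges fixed by $g$
(Lemma~\ref{star}) or, if there are no such edges, the unique vertex fixed by
$g$. Define $c$ in the same way on the conjugates of $g$. Then
$$ c(ygy^{-1})=y\,c(g)\qquad\mbox{for all }y\in\gstar . $$
Since $M$ centralizes $g$ and $h$, it fixes $c(g)$ and $c(h)$. If these
vertices were distinct, an edge of the path between them would be fixed by
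both $g$ and $h$, and its terminal vertex would equal both $c(g)$ and $c(h)$,
a contradiction. So $c(g)=c(h)=x\,c(g)$. The stabilizer $S$ of $c(g)$
therefore contains $M$ and $x$, and it is CSA because it is conjugate to $G$.

\underline{Case 2}: $g$ fixes no vertex.\\
Let $L$ be the axis of $g$ and $S$ its setwise stabilizer. Since $M$
centralizes $g$, the uniqueness in (T2) gives $M\subseteq S$. In particular
$h$ leaves $L$ invariant. But the only line invariant under $h$ is its axis
$xL$, so $x\in S$.

If $y\in S$ acts on $L$ as the identity or as a reflection, then $y^2$ fixes
every edge of $L$. Lemma~\ref{star} gives $y^2=1$, and hence $y=1$. Thus $S$
embeds in the group of translations of $L$. So $S$ is cyclic, and in
particular CSA. The theorem is proved.

\begin{coro}\label{original} {\rm\cite[Theorem~1]{GKM}}
If $G$ is \csastar, $\gstar$ is strictly separated, $A=\mal_G(A)$ and $B$ is
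normal in $\mal_G(B)$, then $\gstar$ is \csastar.
\end{coro}

\underline{Proof}. The subgroup $A$ is malnormal, and the extension is
separated because $B\subseteq\mal_G(B)$. Apply Theorem~\ref{main}.

\underline{Remark}. None of the following hypotheses of Theorem~\ref{main}
can simply be deleted. The examples are instances of obstructions noted in
\cite{GKM}.
\begin{itemize}
\item[1)] {\em No elements of order two.} Take $G=\langle a\rangle$ of order
two and $A=B=1$. Then $a$ inverts $at^{-1}at$, an element of infinite order.
This cannot happen in a CSA-group, where an element normalizing a nontrivial
cyclic subgroup centralizes it.
\item[2)] {\em Separation.} Take $G=A=B=\langle a\rangle$ infinite cyclic and
$\phi(a)=a^{-1}$. Then $t$ inverts $a$.
\item[3)] {\em Malnormality of $A$.} Take $G$ free on $a,b$, with
$A=\langle a^2\rangle$ and $\phi(a^2)=b^2$. Then $t^{-1}at$ and $b$ commute
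with $b^2$ but, by Britton's lemma, not with each other. In a CSA-group the
centralizer of a nontrivial element is abelian.
\end{itemize}

\section{Amalgamated products and tree products of \csastar-groups}
\label{Amal}

The proof of Theorem~\ref{main} uses only three properties of the action on
the tree: it preserves an orientation, its vertex stabilizers are \csastar,
and the conclusion of Lemma~\ref{star} holds. This gives Theorem~2 of
\cite{GKM} without its condition on $B$.

\begin{theorem}\label{amalgam}
Let $G$ and $H$ be \csastar-groups, and let $\phi$ be an isomorphism from a
malnormal subgroup $A$ of $G$ onto an arbitrary subgroup $B$ of $H$. Then
$P=G\ast_\phi H$ is a \csastar-group.
\end{theorem}

\underline{Proof}. The oriented graph with vertices $yG$ and $yH$ and an edge
$yA$ from $yG$ to $yH$ ($y\in P$) is a tree (\cite{Serre}, Chapter~I,
section 4.1, Theorem~7). The group $P$ acts on it preserving the orientation,
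and each vertex stabilizer is conjugate to $G$ or $H$. The edges at the
vertex $G$, other than $A$, are the cosets $yA$ with $y\in G-A$, and their
stabilizers $yAy^{-1}$ meet $A$ trivially. So the claim in the proof of
Lemma~\ref{star} holds for this action, and with it the conclusion of the
lemma. The proof of Theorem~\ref{main} now applies.

\medskip
The next corollary contains both parts of \cite[Theorem~3]{GKM} for finite
graphs.

\begin{coro}
Consider a finite tree of \csastar-groups, with all edges oriented towards a
chosen root. If every edge group is malnormal in the group of its initial
vertex, then the fundamental group is \csastar.
\end{coro}

\underline{Proof}. We use induction on the number of edges, the case of no
edges being trivial. Choose a leaf $v$ other than the root. It is the initial
vertex of the only edge $e$ incident with it. Deleting $v$ and $e$ leaves a
tree of groups whose fundamental group $H$ is \csastar\ by induction. The
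fundamental group of the whole tree is the product of the group of $v$ and
$H$, amalgamated over the group of $e$, so Theorem~\ref{amalgam} applies.

\end{document}
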